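\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Extracting the Odderon from $pp$ and $\bar pp$ cross sections without a parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extractions of the Odderon from elastic cross sections take the unmeasured phases from an ansatz or a scaling law. We obtain them from analyticity, crossing and a Froissart-type bound, for cross sections without exact zeros. Near the forward direction we give an explicit formula for the phases in a finite window $s_1<s<s_2$. It has one free constant, and its error in the phase difference is of order $(s_1/s)^2+(s/s_2)^2$. At any fixed $t$, the dip included, we prove that the high-energy cross sections determine the Odderon up to one energy-independent angle and corrections of order $1/s$ relative to the full amplitudes. We also bound the energy average of $\ln(d\sigma_{\bar pp}/d\sigma_{pp})$ at fixed $t$. For a unit effective trajectory the bound is $\pi\sqrt{-t}/m_\pi$, and amplitudes that are unitary in impact parameter come arbitrarily close to it.
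\end{abstract}

\maketitle

\section{Introduction}

The Odderon \cite{LN} is the part of the difference between the $\bar pp$ and $pp$ amplitudes that survives at high energies. Away from the Coulomb region, experiment gives only the moduli of these amplitudes. Their difference depends just as much on the phases, so every extraction of the Odderon must supply the phases from elsewhere.

Ster, Jenkovszky and Cs\"org\H o \cite{SJC} took them from the two-exponential ansatz of Phillips and Barger (PB) \cite{PB}, with energy-dependent parameters fitted to each reaction. They obtained the Odderon and its ratio to the Pomeron. The forward difference came out nearly constant, which they identified with the unit intercept of Ref.~\cite{BLV}. Their two amplitudes are not connected by crossing, however, and the constancy holds only over a limited range: the tuned $pp$ fit contains a term $s^{0.308}$ that nothing in the $\bar pp$ fit cancels.

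A difference between the two cross sections at TeV energies has since been reported \cite{D0T,Hx}. Recent determinations of the odd amplitude use an eikonal model \cite{LRK}, geometric scaling with a first-order derivative relation \cite{Pra}, or an empirical scaling law combined with the PB form and the energy-to-phase relation \cite{VGPR}. It remains open how much of the resulting Odderon comes from the data and how much from the assumed form.

Three older lines of work bear on this question. Modulus-phase dispersion relations \cite{Odo} need the modulus at all energies, as well as the complex zeros of the amplitude. Uniqueness theorems based on positivity and analyticity in both variables \cite{BM,BuM} start from a complete set of data, low energies included. For $\bar pp$ scattering the low-energy cut has a large unphysical part. Finally, Cornille and Martin \cite{CM} proved that the ratio of the two cross sections, if it has a limit, tends to one inside the diffraction peak. They also related this ratio to the growth of the phases, and constrained that growth by positivity. To our knowledge the optimal statement at fixed $t<0$, outside the shrinking peak, has not been given.

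In this paper we (1) compute the phases near $t=0$ from the cross sections in a finite energy window, with an explicit error; (2) show that high-energy data alone leave a single angle undetermined at each $t$, also in the dip; and (3) bound the asymptotic odd-to-even ratio of the cross sections, with the best constant in the case of a unit trajectory. No functional form or scaling law is assumed.

Section~\ref{s2} states the assumptions. Section~\ref{s3} reconstructs the amplitude, and Sec.~\ref{s4} treats the intercept and the Odderon/Pomeron ratio. The limitations are listed in Sec.~\ref{s5}.

\section{The general amplitude}\label{s2}

We neglect spin and electromagnetism. Let $T(\nu,t)$ be the invariant amplitude, with $\nu=(s-u)/2$ in GeV$^2$, and put
\begin{equation}
z=y+i\eta=\ln\nu-\frac{i\pi}{2},\qquad F(z,t)=\frac{T}{i\nu},\qquad t=-k^2 .
\end{equation}
The upper half of the $\nu$ plane becomes the strip $|\eta|<\pi/2$. In either reaction $y=\ln s+O(1/s)$, where $s$ is its squared energy. By crossing, the two reactions occupy the two edges of the strip:
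\begin{equation}
F_{pp}=F(y-i\pi/2,t)=e^{\ell+i\phi},\qquad
F_{\bar pp}=F(y+i\pi/2,t)^*=e^{\bar\ell+i\bar\phi}.
\end{equation}
A bar labels the antiproton, and a star denotes complex conjugation. The normalization is $\sigma_{tot}=4\pi\Re F_{pp}(t=0)$ and $d\sigma/dt=\pi|F_{pp}|^2$, and likewise for $\bar pp$, up to a common flux factor that tends to one. The amplitude of Ref.~\cite{SJC} is ${\cal A}=iF$.

The even (Pomeron) and odd (Odderon) parts are $F_\pm=(F_{\bar pp}\pm F_{pp})/2$. The cross sections measure
\begin{equation}
D=2(\bar\ell-\ell)=\ln\frac{d\sigma_{\bar pp}/dt}{d\sigma_{pp}/dt},\qquad S=2(\bar\ell+\ell),
\end{equation}
and
\begin{equation}\label{ratio}
\frac{F_-}{F_+}=\tanh\left(\frac D4+i\,\frac{\bar\phi-\phi}{2}\right),\qquad
\frac{\Delta_{Odd}}{\Sigma_{Pom}}\equiv\frac{|F_{\bar pp}|^2-|F_{pp}|^2}{|F_{\bar pp}|^2+|F_{pp}|^2}=\tanh\frac D2 .
\end{equation}
The second quantity is the Odderon/Pomeron ratio of Ref.~\cite{SJC}.

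Fix $K,\mu,R>0$, and let $U$ be the set of $t=-k^2$ with $|\Re k|<K$ and $|\Im k|<\mu$. We call $T$ \emph{admissible} if the following hold for sufficiently large $|\nu|$.
\begin{itemize}
\item[(A)] For $t\in U$, $T$ is holomorphic in $(\nu,t)$ above the $s$- and $u$-channel cuts, and continuous up to them. This region contains $\Im\nu>|\Im t|/2$. At a fixed physical energy $T$ is holomorphic in $U$.
\item[(B)] In the same region $|F|\le Cy^p\exp(Ry|\Im k|)$ for some constants $C$ and $p$.
\item[(C)] Both total cross sections exceed a positive constant, and neither differential cross section vanishes for $-K^2<t\le0$.
\end{itemize}

We add three comments.

(1) Condition (B) is the Froissart--Martin bound at complex $t$ \cite{Martin,AKM}. With two subtractions up to $t=4m_\pi^2$, unitarity cuts off the partial waves beyond the impact parameter $y/2m_\pi$. This corresponds to $\mu<m_\pi$ and any $R>1/2m_\pi$.

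(2) Condition (C) allows any number of dips, however deep, as long as they are not exact zeros. It makes $\phi$ and $\bar\phi$ continuous functions of $(y,t)$. We fix their branches by $|\phi|,|\bar\phi|<\pi/2$ at $t=0$.

(3) There are $c>0$ and $y_0$ such that
\begin{equation}\label{pos}
\Re F(z,0)\ge c\qquad (y\ge y_0,\ |\eta|\le\pi/2).
\end{equation}
Indeed, $\Re F\ge2c$ on both edges by the optical theorem. For large $C'$ the harmonic function $\Re F+C'e^{-y/2}\cos(\eta/2)$ is then at least $2c$ on the whole boundary of a half-strip. By (B) and the Phragm\'en--Lindel\"of principle the same holds inside, and Eq.~(\ref{pos}) follows.

\section{Reconstructing the amplitude from the data}\label{s3}

The reconstruction has three steps. The first is quantitative and applies where the amplitude has no complex zeros. The other two remove this restriction.

\subsection{Step 1: Computing the phases in a finite energy window}

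Take a window $y_0\le y_1<y<y_2$, and put $L=y_2-y_1$, $d_1=y-y_1$, $d_2=y_2-y$ and $\kappa_n=n\pi/L$. At fixed $t$, expand the data in cosines:
\begin{equation}
D=\sum_{n\ge0}D_n\cos\kappa_nd_1,\qquad S=\sum_{n\ge0}S_n\cos\kappa_nd_1 .
\end{equation}

\begin{theorem}\label{t1}
Suppose that $F\ne0$ and $|\arg F|\le\gamma$, for a continuous branch of the argument, in the rectangle $y_1\le y\le y_2$, $|\eta|\le\pi/2$. Then, for some constant $\delta$,
\begin{align}
\bar\phi-\phi&=\delta+\frac{D_0}{\pi}d_1+\frac12\sum_{n\ge1}D_n\coth\frac{\pi\kappa_n}{2}\,\sin\kappa_nd_1+\epsilon_-,\label{dif}\\
\bar\phi+\phi&=\frac12\sum_{n\ge1}S_n\tanh\frac{\pi\kappa_n}{2}\,\sin\kappa_nd_1+\epsilon_+.\label{sum}
\end{align}
The series converge in the mean square, and
\begin{equation}\label{err}
|\epsilon_-|\le\frac{8\gamma}{\pi}\sum_{i=1,2}\frac1{e^{2d_i}-1},\qquad
|\epsilon_+|\le\frac{4\gamma}{\pi}\sum_{i=1,2}\frac1{\sinh d_i}.
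\end{equation}
\end{theorem}

By Eq.~(\ref{pos}) and continuity, every window has an interval $-t_c\le t\le0$, with $t_c>0$, in which the hypothesis holds with $\gamma=\pi/2$.

\emph{Proof.} Put $\xi=\eta+\pi/2$. Let $v$ be the harmonic function that equals $\arg F$ on the vertical sides and has zero normal derivative on the horizontal ones. It is continuous on the closed rectangle, and
\[
v=\sum_{n\ge0}g_n(y)\cos n\xi,\qquad
g_n=\frac{a_n\sinh nd_2+b_n\sinh nd_1}{\sinh nL}\quad(n\ge1),
\]
with $g_0$ linear. Here $a_n$ and $b_n$ are the cosine coefficients of the side values, so $|a_n|,|b_n|\le4\gamma/\pi$. Hence
\begin{equation}\label{gn}
|g_n|\le(4\gamma/\pi)(e^{-nd_1}+e^{-nd_2}).
\end{equation}
The function
\[
f_1=-g_0'\eta-\sum_{n\ge1}\frac{g_n'}{n}\sin n\xi+iv
\]
is holomorphic. As a part of $\ln F$ it contributes the constant $-2\pi g_0'$ to $D$ and nothing to $S$. It contributes $-2(g_0+g_2+\dots)$ to $\bar\phi-\phi$ and $2(g_1+g_3+\dots)$ to $\bar\phi+\phi$.

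The remainder $f_0=\ln F-f_1$ is real on the vertical sides. Reflection makes it $2L$-periodic, so that
\[
f_0=\alpha_0+\sum_{n\ge1}\left[\alpha_n\cos\kappa_n(z-y_1)+i\beta_n\sin\kappa_n(z-y_1)\right]
\]
with real coefficients. Since $\Im f_0$ is bounded, the series converges in the mean square on both edges. Setting $\eta=\mp\pi/2$ and $x_n=\pi\kappa_n/2$, we find
\[
D_n=-4\beta_n\sinh x_n,\qquad S_n=4\alpha_n\cosh x_n\qquad(n\ge1).
\]
The coefficients of $\sin\kappa_nd_1$ in $\bar\phi-\phi$ and $\bar\phi+\phi$ are $-2\beta_n\cosh x_n$ and $2\alpha_n\sinh x_n$. As $f_0$ does not contribute to $D_0$, we have $-2g_0=\delta+D_0d_1/\pi$. This gives Eqs.~(\ref{dif}) and (\ref{sum}). Summing Eq.~(\ref{gn}) over even and over odd $n\ge1$ gives Eq.~(\ref{err}). $\square$

The powers of energy in Eq.~(\ref{err}) cannot be improved. Adding a real multiple of $ie^{\pm2z}$ or $e^{\pm z}$ to $\ln F$ changes no cross section in the window, but shifts the phases by exactly these powers.

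The formula is also stable. Suppose $D$ has a root-mean-square error $\varepsilon$, from measurement or interpolation. By Parseval's identity and $\coth x\le1+1/x$, the resulting root-mean-square error in Eq.~(\ref{dif}), after adjusting $\delta$, is at most
\[
\left(\frac12+\frac L{\pi^2}+\frac{L}{2\sqrt3\,\pi}\right)\varepsilon\le\left(\frac12+\frac L5\right)\varepsilon .
\]

As an example, take $\gamma=\pi/2$ and the window from 53 GeV to 1.96 TeV. At 546 GeV, Eq.~(\ref{err}) gives $|\epsilon_-|<0.025$, with no further information on the amplitude outside the window.

\subsection{Step 2: Removing the ambiguity of the zeros near $t=0$}

In the dip region $F$ may have zeros in the strip. At a single value of $t$ they can be moved by Blaschke factors without changing any cross section. Steps 2 and 3 show that analyticity in $t$ removes this freedom at high energy.

\begin{theorem}\label{t2}
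Let two admissible amplitudes give the same $pp$ and the same $\bar pp$ differential cross sections at all energies above some value, for $t$ in some interval within $(-K^2,0]$. Then for every $t\in(-K^2,0]$ there is a real $\theta(t)$ such that
\begin{equation}\label{uniq}
\tilde F_{pp}=e^{i\theta(t)}F_{pp}\,[1+O(1/s)],\qquad
\tilde F_{\bar pp}=e^{-i\theta(t)}F_{\bar pp}\,[1+O(1/s)].
\end{equation}
If the total cross sections also agree and are unbounded, then $e^{i\theta(0)}=1$.
\end{theorem}

The angle cannot be eliminated. Multiplying $T$ by $e^{i\theta(t)}$, where $\theta$ is a real polynomial with $\theta(0)=0$, preserves (A)--(C) and all cross sections.

As in Refs.~\cite{BM,BuM}, the proof starts from the absence of forward zeros. At fixed physical $s$ the product $T(s,t)T(s,t^*)^*$ is holomorphic in $U$. The equality $|\tilde T|=|T|$ therefore extends to all real $t\in U$. Define $\Phi=\tilde T/T$ for $\Im\nu>|\Im t|/2$, and
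\[
\Phi(\nu,t)=1/\Phi(\nu^*,t^*)^*\qquad\text{for }\Im\nu<-|\Im t|/2 .
\]
Near a real point with large $|\nu|$ and $-K^2<t\le0$, both pieces are holomorphic in their wedges by (C). They are continuous up to the real plane and agree there, since $|\Phi|=1$. By the edge-of-the-wedge theorem \cite{SW} they join into a function holomorphic in a full complex neighborhood of the point.

Consequently, for each $t\in(-K^2,0]$, $\Phi(\cdot,t)$ is meromorphic in a fixed region $\nu_1<|\nu|<\infty$. Given $t_*$ in this interval, choose a circle $|\nu|=\nu_2>\nu_1$ whose upper half avoids the zeros of $T$ and $\tilde T$ at $t_*$. Near this circle
\begin{equation}\label{laur}
\Phi=\sum_{n=-\infty}^{\infty}c_n(t)\nu^n ,
\end{equation}
with all $c_n$ holomorphic in one disk around $t_*$.

Take first $t_*=0$. By Eq.~(\ref{pos}) neither forward amplitude has zeros at large $|\nu|$. Hence, with $\nu_1$ large enough, every $\Phi_j=\partial_t^j\Phi|_{t=0}$ is holomorphic for $|\nu|>\nu_1$. Apply Cauchy's estimate to $F$ and $\tilde F$ on the circle $|t|=\min(1,|\Im\nu|)/y^2$, where the exponential in (B) is at most $e^R$. Together with Eq.~(\ref{pos}) this gives, in both half-planes,
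\[
|\Phi_j|\le C_j\,y^{p_j}\left(1+1/|\Im\nu|\right)^j .
\]
On $|\nu|=\rho$ we have $|1-\nu^2/\rho^2|=2|\Im\nu|/\rho$. Thus $(1-\nu^2/\rho^2)^j\Phi_j$ is bounded there by $C_j'(\ln\rho)^{p_j}$. The maximum principle in $\nu_2\le|\nu|\le\rho$, evaluated at $|\nu|=\rho/2$, shows that $\Phi_j$ grows at most logarithmically in all directions. It is therefore regular at infinity.

It follows that for $n\ge1$ all derivatives of $c_n$ vanish at $t=0$, so $c_n\equiv0$. Hence $\Phi(\cdot,t)$ is holomorphic at $\nu=\infty$ for $t$ in a fixed interval ending at $0$. This interval does not shrink with energy, although the diffraction cone may.

\subsection{Step 3: Continuing through the dip}

We now adapt the argument behind Levi's extension theorem \cite{Levi}. Call $t$ \emph{regular} if $\Phi(\cdot,t)$ is meromorphic at infinity.

A value $t$ near $t_*$ is regular exactly when $\sum_{n\ge1}c_n(t)\nu^n$ is rational. Indeed, for regular $t$ there are finitely many poles outside the circle, infinity included, and subtracting their principal parts leaves no positive powers. The converse follows from Eq.~(\ref{laur}). By Kronecker's criterion \cite{Gant}, the series is rational exactly when the Hankel matrix $(c_{i+j-1}(t))_{i,j\ge1}$ has finite rank.

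Let $(t_*,0]$ be the largest interval of this form that consists of regular values, and suppose $t_*>-K^2$. Expand $\Phi$ as in Eq.~(\ref{laur}) around $t_*$. The rank is finite for all $t$ slightly above $t_*$. Hence some integer $m$ bounds it for uncountably many $t$ in the disk. All minors of order $m+1$ are holomorphic and vanish at these points, so they vanish identically. Every real $t$ near $t_*$ is then regular, which contradicts the choice of $t_*$.

Thus $\Phi$ is meromorphic at infinity for all $t\in(-K^2,0]$. Since $|\Phi|=1$ on the real axis, $\Phi=e^{i\theta(t)}+O(1/\nu)$. This is Eq.~(\ref{uniq}).

Finally, let the total cross sections agree. At $t=0$ the two amplitudes then have equal moduli and real parts, so at each point of either edge $\tilde F=F$ or $\tilde F=F^*$. If $e^{i\theta(0)}\ne1$, the second case holds at all large energies. The product $F\tilde F$ is then real on the real $\nu$ axis and extends by reflection to all large $|\nu|$. By (B) it is regular at infinity. As it equals $|F|^2$ on the axis, the total cross sections are bounded. This completes the proof of Theorem~\ref{t2}. $\square$

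\section{The Odderon}\label{s4}

\subsection{The amplitude and its intercept}

By Theorem~\ref{t2}, any two Odderons compatible with the same high-energy data are related by
\begin{equation}\label{rot}
\tilde F_-=F_-\cos\theta-iF_+\sin\theta+O\left(\frac{|F_+|+|F_-|}{s}\right).
\end{equation}
This has two consequences.

(1) Suppose, as in Ref.~\cite{SJC}, that the Pomeron dominates, so that $F_-/F_+\to0$ at the given $t$ for both amplitudes. Then $\sin\theta=0$. The data fix the Odderon up to terms $O(F_+/s)$ and the overall sign of the amplitude. Define the effective trajectories by $\alpha_\pm(t)=1+\limsup\,\ln|F_\pm|/\ln s$. The data determine $\alpha_-(t)$ whenever it exceeds $\alpha_+(t)-1$. Since $\alpha_+\le1$ by (B), they decide in particular whether $\alpha_-(t)=1$.

(2) Suppose that the $pp$ and $\bar pp$ cross sections coincide at high energy. Apply the theorem to $\tilde F(z,t)=F(z^*,t^*)^*$, which interchanges the reactions. It gives $F_{\bar pp}/F_{pp}=e^{i\theta(t)}+O(1/s)$. So the only Odderon that the differential cross sections can hide is an energy-independent relative phase, up to $O(1/s)$.

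A small difference of the cross sections need not mean a small Odderon, because Eq.~(\ref{dif}) integrates $D$ over $\ln s$. The ratio $0.03$ quoted in Ref.~\cite{SJC} near 100 GeV corresponds to $D=0.06$. If it persisted over seven units of $\ln s$ inside a window, $\bar\phi-\phi$ would change by $0.13$, up to $\epsilon_-$. For small phases, $\Im(F_-/F_+)$ would then change by about $0.07$, while $\Re(F_-/F_+)\approx0.015$. The leading PB exponential, which has the same phase in both reactions, cannot describe this effect.

\subsection{The Odderon/Pomeron ratio}

We next ask how large a difference can persist. Since $D$ may oscillate as dips pass through a given $t$, we use the energy average
\[
\langle D\rangle_\lambda=\lambda\int_{y_0}^\infty e^{-\lambda y}D(y,t)\,dy,\qquad\lambda\to0^+ .
\]
It tends to $\lim D$ whenever that limit exists. The decrease of the cross sections with energy is measured by
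\begin{equation}
G(q)=\max_{pp,\,\bar pp}\ \limsup_{s\to\infty}\frac1{\ln s}\int_0^q\ln\frac1{|f(k)|}\,dk ,\qquad q<K,
\end{equation}
where $f(k)$ is $F_{pp}$ or $F_{\bar pp}$ at fixed $s$ and $t=-k^2$. If $d\sigma/dt=s^{2\alpha(t)-2+o(1)}$ uniformly, then $G(q)=\int_0^q[1-\alpha(-k^2)]\,dk$. A unit effective trajectory thus has $G=0$.

The quantity $G$ is always finite. The subharmonic functions $\ln|f|/\ln s$ are uniformly bounded above by (B), and bounded below at $k=0$ by (C). In their Riesz representation the masses and harmonic parts are therefore locally bounded, and so are their integrals over a segment.

\begin{theorem}\label{t3}
For an admissible amplitude, $t=-q^2$, $0<r<\mu$ and $q+2r<K$,
\begin{equation}\label{gen}
\limsup_{\lambda\to0}|\langle D\rangle_\lambda|\le2\pi R(q+r)+\frac{\pi^2}{r}G(q+r).
\end{equation}
In particular the ratio of the cross sections cannot tend to $0$ or $\infty$. If $G\equiv0$, then
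\begin{equation}\label{sharp}
\limsup_{\lambda\to0}|\langle D\rangle_\lambda|\le2\pi R\sqrt{-t}.
\end{equation}
\end{theorem}

With $R\to1/2m_\pi$ the last bound is $\pi\sqrt{-t}/m_\pi$. For $G\equiv0$, a limit of $|\Delta_{Odd}/\Sigma_{Pom}|$ therefore cannot exceed $\tanh(\pi\sqrt{-t}/2m_\pi)$.

\emph{Proof.} Following the strategy of Ref.~\cite{CM}, we first bound the phases and then the ratio. The tools are variants of Backlund's zero-counting device and of Carleman's formula \cite{Tit}.

Fix $s$ and put $M=C''y^p$, with $C''$ such that $|f|\le Me^{Ry|\Im k|}$. The holomorphic function $f(k)-e^{2i\vartheta}f(k^*)^*$ vanishes at every real $k$ where $\phi(k)=\vartheta$ modulo $\pi$. Apply Jensen's formula to it on a circle of radius $r$ with real center $a$. The mean of $|\Im k|$ on the circle is $2r/\pi$, so
\[
\sum_{\phi(k)=\vartheta\ {\rm mod}\ \pi}\ln^+\frac r{|k-a|}\le\frac{2Ryr}{\pi}+\ln\frac{2M}{|f(a)|}-\ln|2\sin(\phi(a)-\vartheta)| .
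\]
Integrate over $0<\vartheta<\pi$. The last term drops out, and the left side becomes $\int\ln^+(r/|k-a|)\,|\phi'(k)|\,dk$. Next integrate over $|a|<q+r$, using $\int\ln^+(r/|x|)\,dx=2r$ and the evenness of $f$. The result is
\[
\int_0^q|\phi'(k)|\,dk\le Ry(q+r)+\frac\pi{2r}\int_0^{q+r}\ln\frac{2M}{|f(k)|}\,dk .
\]
The same holds for $\bar\phi$. The forward phases are bounded, so at $t=-q^2$
\begin{equation}\label{ph}
|\phi|,\ |\bar\phi|\le[\Omega+o(1)]\,y,\qquad\Omega=R(q+r)+\frac{\pi G(q+r)}{2r}.
\end{equation}

Now fix $t$ and $0<\lambda<1$. The function $g=e^{-\lambda(z-i\pi/2)}$ has $\Im g\ge0$ in the strip. Take a rectangle $y_0\le y\le X$ with no zeros of $F$ on its vertical sides; a small shift of $y_0$ does not affect the limit. By the argument principle,
\[
\Re\oint g\,d\ln F=-2\pi\sum_{\rm zeros}\Im g\le0 .
\]
Integrate by parts on all four sides, using $\partial_\eta\arg F=\partial_y\ln|F|$ on the vertical ones. The corner terms containing $\ell$ and $\bar\ell$ cancel, and we get
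\begin{equation}\label{carl}
\lambda\int_{y_0}^Xe^{-\lambda y}\left(\ell\cos\pi\lambda-\bar\ell-\phi\sin\pi\lambda\right)dy\le\Big[e^{-\lambda y}\phi\sin\pi\lambda+J(y)\Big]_{y_0}^X ,
\end{equation}
where
\[
J=e^{-2\lambda y}\frac{d}{dy}\left(e^{\lambda y}I\right),\qquad
I(y)=\int_{-\pi/2}^{\pi/2}\sin[\lambda(\pi/2-\eta)]\,\ln|F|\,d\eta .
\]
A second inequality, with a function $\bar J$, follows by interchanging the reactions.

At the lower limit the bracket is $O(\lambda)$. At the upper limit its first term tends to zero by Eq.~(\ref{ph}). The function $I$ is continuous, piecewise $C^1$, and bounded above by a multiple of $\ln y$. Hence $\liminf_{X\to\infty}J(X)\le0$, since otherwise $I$ would grow like $e^{\lambda y}$. The same reasoning applies to $\bar J$ and to $J+\bar J$.

Adding the two inequalities now bounds $(1-\cos\pi\lambda)\int e^{-\lambda y}(-\ell-\bar\ell)\,dy$ from above along a sequence $X\to\infty$. Since $\ell,\bar\ell\le\ln M$, both $\langle\ell\rangle_\lambda$ and $\langle\bar\ell\rangle_\lambda$ converge absolutely. Equation~(\ref{carl}) then gives
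\[
\langle\ell-\bar\ell\rangle_\lambda\le\langle\phi\rangle_\lambda\sin\pi\lambda+(1-\cos\pi\lambda)\langle\ln M\rangle_\lambda+O(\lambda)\le\pi\Omega+o(1).
\]
The interchanged inequality bounds $\langle\bar\ell-\ell\rangle_\lambda$ in the same way. This proves Eq.~(\ref{gen}), and $r\to0$ gives Eq.~(\ref{sharp}). $\square$

\subsection{Approaching the bound}

Define the profile $\Gamma$ at fixed $z$ by $F=(2\pi)^{-1}\int d^2b\,e^{i{\bf k}\cdot{\bf b}}\,\Gamma(z,b)$. The usual high-energy form of unitarity is $|1-\Gamma|\le1$ on both edges.

\begin{theorem}\label{t4}
Let $\mu R<1$ and $0<R_1<R$. There is an admissible amplitude with $G\equiv0$, unbounded total cross sections and $|1-\Gamma|\le1$ at high energy, for which
\[
D(y,t)\to-2\pi R_1\sqrt{-t}\qquad(-K^2<t\le0).
\]
Interchanging the reactions reverses the sign.
\end{theorem}

The constant in Eq.~(\ref{sharp}) is therefore optimal. Moreover, under these assumptions the Cornille--Martin equality does not extend to any fixed $t<0$.

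\emph{Proof.} We use GeV units. Choose $R_1<R_2<R_3<R_4<R$, and then $\Lambda>0$ and $N$ with $\Lambda R_2^2+3\le N\le\Lambda R_3^2-1$. Let $h(k)$ be smooth, compactly supported and equal to one for $k\le K$. For $k=|{\bf k}|$ put
\begin{equation}
B=\exp\left(-\frac{z^2k^2}{4\Lambda\ln z}\right)+z^{-N}h(k)\,e^{iz\psi},\qquad
\psi=R_1\int_0^ke^{-1/(zx^2)}dx .
\end{equation}
Let $W_1+W_2=(2\pi)^{-2}\int d^2k\,e^{-i{\bf k}\cdot{\bf b}}B$, term by term, so that
\[
W_1=\frac{\Lambda\ln z}{\pi z^2}\exp\left(-\frac{\Lambda b^2\ln z}{z^2}\right).
\]
The amplitude is defined by
\begin{equation}
\Gamma=z\,(W_1+W_2+z^{-N-3})\,\chi,\qquad\chi=\left[1+e^{(b-R_4z)/R}\right]^{-1}.
\end{equation}
All estimates below are for large $y$. They hold in a strip slightly wider than $|\eta|\le\pi/2$, in which $R_4|\eta|/R$ stays below a constant less than $\pi/2$.

\emph{The oscillating term.} The function $ze^{-1/(zx^2)}$ is real for real $z$. Its $z$ derivative is $(1+w)e^{-w}$ with $w=1/(zx^2)$, which is bounded and tends to one for each $x>0$. By dominated convergence,
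\begin{equation}\label{im}
\Im(z\psi)=R_1\eta k+o(1)
\end{equation}
uniformly on the support of $h$. In particular $W_2=O(y^{-N})$ for all $b$.

The function $\psi$ is smooth in ${\bf k}$, also at the origin, and $|\nabla\psi|\le R_1$. Rescaling $k$ by $\sqrt y$ shows that the derivatives of $z\psi$ of order $j\ge1$ are $O(y^{(j+1)/2})$. For $b\ge R_2y$, the derivative of $z\psi-{\bf k}\cdot{\bf b}$ along ${\bf b}$ has modulus at least $b-R_1|z|\ge c'b$. Each integration by parts in this direction gains a factor $O(\sqrt y/b)=O(b^{-1/2})$. Hence $W_2=O(b^{-n})$ for $b\ge R_2y$ and every $n$.

\emph{Unitarity.} For $b\le R_2y$ we have $|W_1|\ge y^{-2-\Lambda R_2^2}\gg|W_2|$. For $b\ge R_2y$ the term $z^{-N-3}$ dominates $W_2$. The phase of $W_1$ tends to zero uniformly for $b\le y^{5/4}$, and beyond this point $z^{-N-3}$ dominates $W_1$. So the phase of $z(W_1+W_2+z^{-N-3})$ tends to zero uniformly in $b$. Since $|\arg\chi|\le R_4|\eta|/R$, the phase of $\Gamma$ stays away from $\pm\pi/2$. Also $|\Gamma|=O(\ln y/y)$. Therefore $|\Gamma|^2\le2\Re\Gamma$, which is $|1-\Gamma|\le1$.

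\emph{Conditions (A) and (B).} The profile is holomorphic in $z$, and
\[
|\chi|\le\min(1,e^{-(b-R_4y)/R}),\qquad|1-\chi|\le\min(1,e^{(b-R_4y)/R}).
\]
The first bound, with $|J_0(kb)|\le e^{b|\Im k|}$ and $\mu R<1$, gives both conditions.

\emph{The cross sections.} We claim that, uniformly for real $k$,
\begin{equation}\label{FB}
F=\frac z{2\pi}\left[B+O(y^{-N-1})\right].
\end{equation}
The term $z^{-N-3}\chi$ has an absolute integral $O(y^{-N-1})$. In $(W_1+W_2)(1-\chi)$, the region $b\le R_3y$ gives an exponentially small integral. The region $b\ge R_3y$ gives $O(y^{-\Lambda R_3^2})=O(y^{-N-1})$. This proves the claim.

For $k\le y^{-3/4}$ the phases of both terms of $B$ tend to zero. For $k\ge y^{-3/4}$ the first term is smaller than any power of $1/y$. With Eq.~(\ref{im}), this gives $|B|\ge c''y^{-N}$ for $k\le K$. Condition (C) and $G\equiv0$ now follow from Eq.~(\ref{FB}), and both total cross sections behave as $2y$. At fixed $0<k<K$, Eqs.~(\ref{im}) and (\ref{FB}) give
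\[
|F|=\frac{y^{1-N}}{2\pi}\,e^{-R_1\eta k}\,[1+o(1)].
\]
Hence $D\to-2\pi R_1k$. At $k=0$ the first term of $B$ dominates and $D\to0$. $\square$

The construction also works with $\psi$ replaced by any real constant $\kappa$, except for the lower bound on $|B|$. It then gives $D\to-2\pi\kappa$ at each $t\in(-K^2,0)$. The absence of exact zeros therefore cannot be dropped from Theorem~\ref{t3}.

\section{Conclusions}\label{s5}

The phases that Ref.~\cite{SJC} and later extractions take from a parametrization are fixed by the high-energy cross sections, up to one angle at each $t$ and terms of order $1/s$. If the Pomeron dominates, the angle is fixed as well, and a unit Odderon intercept becomes a property of the data alone. Near the forward direction, Eqs.~(\ref{ratio}) and (\ref{dif})--(\ref{err}) carry out the extraction in a finite energy range. For a unit trajectory, the largest asymptotic difference of the cross sections is given by Eq.~(\ref{sharp}).

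These results have the following limits.
\begin{itemize}
\item We have made no fit and do not claim a value for the intercept. With present data the moduli must still be interpolated in energy.
\item Conditions (A)--(C) are assumptions. Fixed-$t$ analyticity is standard for nucleons, but it has not been derived from the axioms of field theory. Spin is neglected.
\item In the dip region we prove uniqueness for exact data at all high energies. Error estimates for finite data are obtained only under the hypothesis of Theorem~\ref{t1}, and we give no numerical value for $t_c$.
\item The bound (\ref{sharp}) is asymptotic and far above the differences seen at present energies. The amplitudes that approach it satisfy unitarity in the impact-parameter form; $t$-channel unitarity is not imposed.
\end{itemize}

At $t=0$, the constant $\delta$ in Eq.~(\ref{dif}) can be fixed by Coulomb-interference measurements of both phases at one energy inside the window. More $pp$ data between the ISR and Tevatron energies would then reduce the interpolation error in $D$, and with it the error of the extracted Odderon.

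\end{document}
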